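# Loci of validity in families of Berkovich spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ducros's theorem on the loci where the fibers of a morphism of Berkovich spaces have the usual properties of commutative algebra. We embed the source in a relative polydisc, describe the flat locus by means of a free resolution, and express each fiberwise property by inequalities between a few numerical functions. This also removes the equidimensionality assumption from the openness statements for $S_n$, geometric reducedness and geometric normality. In the last section we use the same tools to reprove the theorem that transfers properties from the target and the fibers to the source.

## 0. Introduction

Let $k$ be a complete non-Archimedean field, possibly trivially valued. Let $Y\to X$ be any morphism of $k$-analytic spaces and let $\mathscr E$ be a coherent sheaf on $Y$. This note is about the set of points of $Y$ at which $Y$, or $\mathscr E$, has a given property *on the fiber through that point*.

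### 0.1. Loci of validity

A subset of an analytic space is *constructible* if it is a finite Boolean combination of Zariski-open subsets. We prove the following (Theorem 5.5).

1. The $X$-flat locus of $\mathscr E$ is Zariski-open.
2. The fiberwise loci of the following properties are locally constructible: having a given codepth, being Cohen–Macaulay (CM), $S_n$, Gorenstein, a complete intersection (CI), quasi-smooth, geometrically reduced, geometrically normal, or geometrically $R_n$.
3. Their intersections with the flat locus are Zariski-open, provided the codepth condition is taken to be an upper bound and, for $R_n$, the morphism has pure relative dimension.

This contains all of the main theorem of [Duc18], Theorem 10.7.2, together with Theorem 10.3.2 on the flat locus. It is slightly stronger. In [Duc18], pure relative dimension is also assumed for $S_n$, reducedness and normality, and Remark 10.7.3 there suggests that this should not be necessary. The same remark explains that the assumption cannot be dropped for $R_1$.

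The last chapter of [Duc18] contains a second result called the main theorem, Theorem 11.3.1. We prove it in Section 6, on which nothing else depends. We do not treat the results of the memoir on images of flat maps or on naive flatness.

### 0.2. About our proofs

The proof in [Duc18] spreads properties out from generic fibers. This requires a comparison between the local rings of a space and those of a generic fiber (Chapter 6). It also requires analytic dévissages (Chapter 8), Kiehl's algebraic flatness theorem, and separate studies of fiberwise closures, exactness and regular sequences (10.3–10.6).

We use none of these. We embed $Y$ in a relative polydisc $D$, whose fibers are regular, and proceed in three steps.

- Taylor expansion shows that the fiberwise codimension of a Zariski-closed subset of $D$ is semicontinuous (Section 2).
- The sheaf $\mathscr E$ is flat at $y$ if and only if, for every $i\geq 1$, the locus where its projective dimension on $D$ is at least $i$ has fiberwise codimension at least $i$ at $y$ (Section 3).
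- Fiberwise Betti numbers and fiberwise codimensions of constructible sets are constructible functions (Section 4).

All the assertions are then read off one table (Section 5). No result proved in [Duc18] is used.

### 0.3. About previous results

The scheme-theoretic model is [EGA IV, §§9 and 12]; for complex spaces see [BF93]. Kiehl [Kie68] studied fibers over rigid points, and the introduction of [Duc18] explains why this does not directly give the Berkovich statements. We know of no other proof of the latter.

Several of our ideas are borrowed.

- Base change to the source, followed by restriction to the diagonal, is Kiehl's trick [Kie67], also used in [Duc18, 10.2]. We know both papers of Kiehl through the account in [Duc18].
- For schemes, the Stacks Project derives the openness of flatness from an acyclicity criterion and the semicontinuity of fiber dimension [Stacks, Tags 00RB, 00RC].
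- Proposition 2.4 is equivalent to [Duc07, Th. 4.9]. We reprove it with Hilbert–Samuel functions of relative jets, a tool going back to [LT74]. Related semicontinuity results for formal power series are in [GP21, GP26].
- Describing $S_n$ and $R_n$ by codimensions of bad loci is classical [EGA IV, 5.7–5.8], and is done in [Duc18] as well.
- The proof of Lemma 5.4 follows [Duc18, 10.1.12]. Those of Lemmas 6.2 and 6.3 adapt arguments from [Duc18, 6.3.7 and 11.1.4].

## 1. Background material

This section recalls the definitions and lists the results used in Sections 2–5.

**1.1. Definitions.** A property holds at a point of an analytic space if it holds for the stalk computed on an affinoid domain containing that point. It holds *geometrically* if it holds at every preimage of the point after every extension of the ground field. The zero module is $S_n$ and has codepth $0$.

Let $Y\to X$ be a morphism of affinoid spaces. A *base change* is a morphism $X'\to X$, with $X'$ affinoid over some complete extension of $k$; primes denote the objects obtained by base change. The sheaf $\mathscr E$ is *$X$-flat at $y$* if, for every base change and every $y'$ above $y$, with image $x'$ in $X'$, the stalk $\mathscr E'_{y'}$ is flat over $\mathscr O_{X',x'}$. For general spaces one works on affinoid domains of $Y$ and $X$. By (b) below, none of these notions depends on the chosen domains.

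The morphism $Y\to X$ is *quasi-smooth at $y$* if some affinoid domain of $Y$ containing $y$ is $X$-isomorphic to a closed subspace of an affinoid domain of some $\mathbf A^m_X$, defined by $m-\operatorname{rk}_y\Omega_{Y/X}$ equations.

**1.2. Analytic facts.**

(a) An affinoid algebra $A$ is noetherian, its ideals are closed, and $\mathscr M(A)\to\operatorname{Spec}A$ is surjective. Ground field extension is faithfully flat, both on affinoid algebras and on local rings [Ber90, §2.1], [Ber93, §2.1].

(b) Let $\mathscr X$ be a scheme of finite type over an affinoid algebra and let $V$ be an affinoid domain of $\mathscr X^{\rm an}$. The maps $V\to\mathscr X^{\rm an}\to\mathscr X$ induce flat homomorphisms of local rings with geometrically regular fibers [Duc09, Th. 3.3]. Thus codepth, $S_n$, $R_n$, regularity and the Gorenstein and CI properties can be tested on $\operatorname{Spec}A$ instead of $\mathscr M(A)$.

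(c) If $Z$ is defined by an ideal $I$ in an $N$-dimensional closed polydisc over a field and $y\in Z$, then $N-\dim_yZ$ is the height of $I$ localized at the prime below $y$ [Duc07, Prop. 1.11].

(d) For a $K$-analytic space $Z$ one has $\operatorname{rk}_z\Omega_{Z/K}\geq\dim_zZ$, with equality if and only if $Z$ is geometrically regular at $z$. If $K$ is perfect, regularity and geometric regularity coincide [Duc09, Lemme 6.2, Prop. 6.3].

(e) Being Zariski-closed is a G-local property [Duc09, Prop. 4.2].

**1.3. Algebraic facts.** All complexes consist of finite free modules in homological degrees $\geq0$. *Acyclic* means exact in positive degrees.

(f) Let $R\to S$ be a flat local map of noetherian local rings and let $L$ be a complex over $S$. If $L/\mathfrak m_RL$ is acyclic, then $H_0(L)$ is $R$-flat. Indeed, $\operatorname{Tor}_1^R(H_0(L),R/\mathfrak m_R)$ is a quotient of $H_1(L/\mathfrak m_RL)$, so the local flatness criterion [Mat86, Th. 22.3] applies.

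(g) Over a noetherian local ring of depth $h$, a complex concentrated in degrees $0,\dots,h$ is acyclic if its homology in positive degrees has finite length. This is the acyclicity lemma [PS73, Ch. I, Lemme 1.8].

(h) Let $\Lambda$ be a regular local ring of dimension $h$. Let $Q\neq0$ be a finite module with Betti numbers $b_i$, projective dimension $p$ and support of codimension $c$. Then $\dim Q=h-c$ and $\operatorname{depth}Q=h-p$. A quotient ring $Q$ of $\Lambda$ is Gorenstein if and only if $p=c$ and $b_c=1$. It satisfies $b_1\geq c$, with equality if and only if it is CI [BH98, §§1.3, 2.1, 2.3, 3.3].

## 2. Codimension along the fibers

We attach a regular local ring to each point of a relative polydisc, and study how heights of ideals vary in these rings. Until Lemma 5.3, all topological terms refer to the Zariski topology.

**2.1. Notation.** Let
$$X=\mathscr M(A),\qquad B=A\{T_1/r_1,\dots,T_N/r_N\},\qquad D=\mathscr M(B).$$
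For $y\in D$ with image $x\in X$, let $\Lambda_y$ be the localization of $\mathscr O(D_x)=\mathscr H(x)\{T/r\}$ at the prime below $y$. Set $h(y)=\dim\Lambda_y$.

We write $z\succeq y$ if $z\in D_x$ and $y$ lies in the closure of $z$ for the Zariski topology of $D_x$. By (a), the rings $\Lambda_z$ with $z\succeq y$ are exactly the localizations of $\Lambda_y$ at its primes. An open subset of $D$ containing $y$ contains every $z\succeq y$. If $y'$ lies above $y$ after a base change, then $\Lambda_y\to\Lambda_{y'}$ is local and flat, again by (a).

Let $U=(U_1,\dots,U_N)$ be indeterminates, and let $\tau\colon B\to B[[U]]$ be the Taylor homomorphism $f\mapsto f(T+U)$. Evaluating coefficients at $y$ gives $\tau_y\colon B\to\mathscr H(y)[[U]]$.

**2.2. Lemma.**

1. *The map $\tau_y$ extends to a flat local map $\Lambda_y\to\mathscr H(y)[[U]]$. In particular $\Lambda_y$ is regular and $h(y)\leq N$.*
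2. *Suppose that $A$ is a domain, that $\sigma$ is a section of $D\to X$, and that $y=\sigma(x)$ with $x$ dense in $X$. Then $\Lambda_y$ is flat over $B$.*

*Proof.* Start with the situation of (2). Put $t_i=\sigma^*T_i$, $\mathfrak a=(T_i-t_i)_i$ and $K=\operatorname{Frac}A$. The congruence $f\equiv\sigma^*f \pmod{\mathfrak a}$ holds for polynomials, hence for all $f\in B$ because $\mathfrak a$ is closed. So $B/\mathfrak a^m$ is spanned over $A$ by the monomials $(T-t)^\alpha$ with $|\alpha|<m$, and $f\mapsto f(t+U)$ identifies it with $A[U]/(U)^m$. Thus $\mathfrak a$ is prime and the completion of $B_{\mathfrak a}$ is $K[[U]]$. Hence
$$\tau_y\colon B\to K[[U]]\to\mathscr H(x)[[U]]$$
is flat.

For (1), change base to $\mathscr M(\mathscr H(y))$ and let $y'$ be the canonical rational point above $y$. By the computation just made, $\widehat{\Lambda_{y'}}=\mathscr H(y)[[U]]$, and $\Lambda_y\to\Lambda_{y'}\to\widehat{\Lambda_{y'}}$ is the required map. Assertion (2) follows from the flatness of $\tau_y$ and the faithful flatness in (1). ∎

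**2.3. Definition.** The *fiberwise codimension* at $y$ of a constructible set $Z\subset D$ is
$$\operatorname{cd}_yZ=\inf\{h(z): z\in Z,\ z\succeq y\}\in\{0,\dots,N,+\infty\}.$$

The fiberwise codimension of a finite union is the minimum of those of its terms, and $\operatorname{cd}_yV(I)=\operatorname{ht}(I\Lambda_y)$. It is unaffected by base change: under a faithfully flat map of noetherian rings, the height of a prime is the least height of a prime above it.

**2.4. Proposition.** *If $Z\subset D$ is closed, then $\{y:\operatorname{cd}_yZ\geq e\}$ is open for every integer $e$.*

*Proof.* Write $Z=V(I)$ and $S_y=\mathscr H(y)[[U]]/(\tau_y(I))$. By Lemma 2.2 (1), $\operatorname{cd}_yZ=N-\dim S_y$. The number
$$\ell_m(y)=\dim_{\mathscr H(y)}S_y/(U)^{m+1}$$
is the rank at $y$ of the finite $B$-module $B[[U]]/(\tau(I),(U)^{m+1})$, so it is upper semicontinuous. It therefore suffices to show, for $d\geq0$, that
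$$\dim S_y\geq d\iff \ell_m(y)\geq\binom{m+d}{d}\ \text{ for all } m\geq 0.$$

If $\dim S_y\geq d$, the associated graded algebra of $S_y$ has dimension at least $d$. Hence $d$ of its generators $U_i$ are algebraically independent, and counting monomials gives the inequalities. Conversely, the inequalities force $S_y$ to be nonzero with Hilbert–Samuel polynomial of degree at least $d$. ∎

## 3. The flat locus

We show that flatness means that a free resolution stays exact on the fiber. The acyclicity lemma then turns this into a condition on codimensions.

**3.1. Notation.** Let $Y=\mathscr M(B/J)$; every morphism of affinoid spaces has this form for a suitable $D$. Let $\mathscr E$ correspond to the finite $B/J$-module $M$, and view it as a sheaf on $D$. Let $F\subset D$ be its $X$-flat locus, so that $F\cap Y$ is its flat locus on $Y$.

Choose a resolution $L$ of $M$ by finite free $B$-modules, and set
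$$\beta_i(y)=\dim_{\mathscr H(y)} H_i(L\otimes_B\mathscr H(y)),\qquad Z_i=\{y\in D:\beta_i(y)\neq0\}.$$
Since ranks of matrices are lower semicontinuous, $\beta_i$ is upper semicontinuous and $Z_i$ is closed. If $\mathfrak q\subset B$ is the prime below $y$, then $y\in Z_i$ if and only if $M_{\mathfrak q}$ has projective dimension at least $i$ over $B_{\mathfrak q}$.

**3.2. Reduction to rational points.** Let $V$ be an affinoid domain of some $\mathbf A^m_X$, for instance $D$, and let $y\in V$ lie above $x$. By (b), $\mathscr O_{V,y}$ is flat over the algebra of each affinoid neighborhood of $x$, hence over $\mathscr O_{X,x}$. If $x$ is rational, then $V_x$ is a closed subspace of $V$ and
$$\mathscr O_{V,y}/\mathfrak m_x\mathscr O_{V,y}=\mathscr O_{V_x,y}.$$

In the definition of flatness it suffices to consider pairs $(X',y')$ with $y'$ rational over the ground field of $X'$. Indeed, given any pair, extend the ground field to $\mathscr H(y')$ and let $y''$ be the canonical rational point. If the stalk at $y''$ is flat over $\mathscr O_{X'',x''}$, it is flat over $\mathscr O_{X',x'}$. The same then holds for the stalk at $y'$, because $\mathscr O_{Y',y'}\to\mathscr O_{Y'',y''}$ is faithfully flat.

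**3.3. Lemma.** *A point $y\in D$ lies in $F$ if and only if $L\otimes_B\Lambda_y$ is acyclic.*

*Proof.* Consider a base change and a rational point $y'$ above $y$. Put $R=\mathscr O_{X',x'}$ and $S=\mathscr O_{D',y'}$. By 3.2, $S$ is flat over $R$ and $S/\mathfrak m_RS=\mathscr O_{D'_{x'},y'}$. The latter ring is faithfully flat over $\Lambda_y$. So $L\otimes\Lambda_y$ is acyclic if and only if $L\otimes S/\mathfrak m_RS$ is.

If these complexes are acyclic, then $M\otimes_BS$ is $R$-flat by (f). This holds for all such pairs $(X',y')$, so $y\in F$.

Conversely, let $y\in F$. Take for $X'$ the ground field extension $X_{\mathscr H(y)}$, and for $y'$ the canonical point. Then $S$ is flat over $B$, so $L\otimes S$ is a resolution of the flat $R$-module $M\otimes S$ by flat $R$-modules. It therefore remains acyclic modulo $\mathfrak m_R$. ∎

**3.4. Theorem.** *One has*
$$F=\{y\in D:\ \operatorname{cd}_yZ_i\geq i\ \text{ for }1\leq i\leq N+1\}.$$
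*In particular, $F$ is open.*

*Proof.* Let $y\in F$ and $z\succeq y$. By Lemma 3.3 and localization, $L\otimes\Lambda_z$ is a free resolution over the regular local ring $\Lambda_z$. Hence $\beta_i(z)=0$ for $i>h(z)$, which gives the inequalities.

Conversely, assume the inequalities. We show by induction on $h(z)$ that $L\otimes\Lambda_z$ is acyclic for every $z\succeq y$. The inequality for $i=h(z)+1$ shows that $z\notin Z_{h(z)+1}$. So the localization of $M$ at the prime below $z$ has a free resolution of length at most $h(z)$, and $L\otimes\Lambda_z$ is homotopy equivalent to a complex concentrated in degrees $0,\dots,h(z)$. By induction, its homology in positive degrees is supported at the maximal ideal. It vanishes by (g). Taking $z=y$ gives $y\in F$.

Openness follows from Proposition 2.4. ∎

## 4. The diagonal trick

This section deals with the points outside the flat locus. Set $M_y=M\otimes_B\Lambda_y$, and let $b_i(y)$ be the $i$-th Betti number of this $\Lambda_y$-module. The functions $b_i$ commute with base change, by 2.1. By Lemma 3.3, $b_i=\beta_i$ on $F$.

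Call a function on $D$ *constructible* if it takes finitely many values and has constructible level sets.

**4.1. Proposition.** *The functions $b_i$ are constructible. So is $y\mapsto\operatorname{cd}_yZ$ for every constructible $Z\subset D$.*

*Proof.* Let $\varphi$ be one of these functions. By noetherian induction, it suffices to show that $\varphi$ is constant on a nonempty open subset of each integral closed subspace $X'$ of $D$. After the base change $X'\to X$, the inclusion $X'\hookrightarrow D$ lifts to a section of $D'\to X'$. Since $\varphi$ commutes with base change, we are reduced to the following claim.

> If $X$ is integral and $\sigma$ is a section of $D\to X$, then $\varphi\circ\sigma$ is constant on a nonempty open subset of $X$.

Let $x$ be dense in $X$, let $y=\sigma(x)$, and let $\mathfrak a\subset B$ be the prime below $y$. By Lemma 2.2 (2), $B_{\mathfrak a}\to\Lambda_y$ is faithfully flat.

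*The case of $b_i$.* The complex $L\otimes\Lambda_y$ is acyclic, so the open set $\sigma^{-1}(F)$ is nonempty. On it, $b_i\circ\sigma=\beta_i\circ\sigma$ is upper semicontinuous, and attains its minimum on a nonempty open subset.

*The case of $\operatorname{cd}Z$.* Writing $Z$ as a finite union, we may assume that $Z=V(\mathfrak b)\setminus V(\mathfrak b,f)$, with $\mathfrak b$ prime and $f\notin\mathfrak b$. By Proposition 2.4, the functions $\operatorname{cd}V(\mathfrak b)$ and $\operatorname{cd}V(\mathfrak b,f)$ are constant along $\sigma$ over some nonempty open subset of $X$. Call their values $e$ and $e_1$. If $e$ is finite, computing at $y$ gives
$$e=\operatorname{ht}(\mathfrak bB_{\mathfrak a})<\operatorname{ht}((\mathfrak b,f)B_{\mathfrak a})=e_1.$$
Since $\operatorname{cd}V(\mathfrak b)=\min(\operatorname{cd}Z,\operatorname{cd}V(\mathfrak b,f))$, we get $\operatorname{cd}Z=e$ along $\sigma$ over that open subset, whether or not $e$ is finite. ∎

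## 5. The main theorem

We now express the fiberwise properties in terms of the above functions, and then pass from affinoid spaces to arbitrary ones.

**5.1. Notation.** Let $p(y)=\sup\{i:b_i(y)\neq0\}$ and $c(y)=\operatorname{cd}_y\operatorname{Supp}\mathscr E$. Off the support, $p=-\infty$ and $c=+\infty$. By (h),
$$\dim M_y=h(y)-c(y),\qquad\operatorname{depth}M_y=h(y)-p(y).$$
So $W=\{p>c\}$ is the set where $\mathscr E$ is not fiberwise CM. For a constructible set $Z$, put
$$\operatorname{dp}_yZ=\min_{0\leq i\leq N}\bigl(\operatorname{cd}_y(Z\cap\{p\geq i\})-i\bigr).$$
This is the infimum of $\operatorname{depth}M_z$ over the points $z\in Z$ with $z\succeq y$.

When $\mathscr E=\mathscr O_Y$ and $y\in Y$, let $\rho(y)$ be the rank at $y$ of the Jacobian matrix, with respect to $T$, of a system of generators of $J$. Then $\operatorname{rk}_y\Omega_{Y/X}=N-\rho(y)$, while $\dim_yY_x=N-c(y)$ by (c). By (d) we have $\rho\leq c\leq p$ on $Y$, and $\rho=c$ exactly at the geometrically regular points of the fibers. At such points $c=p$, since regular rings are CM. So
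$$\Sigma=\{y\in Y:p(y)>\rho(y)\}$$
is the set where the fibers are not geometrically regular.

**5.2. Lemma.** *Each property below holds fiberwise at a point $y\in Y$ if and only if the condition next to it holds at $y$. From the third row on, $\mathscr E=\mathscr O_Y$.*

| Property | Condition |
|---|---|
| codepth $\leq n$ (CM for $n=0$) | $p\leq c+n$ |
| $S_n$ | $\operatorname{dp}W\geq n$ |
| Gorenstein | $p\leq j\leq c$ and $b_j\leq1$ for some $j$ |
| CI | $b_1\leq c$ |
| geometrically regular | $p\leq\rho$ |
| geometrically regular of dimension $d$ | $p\leq N-d\leq\rho$ |
| geometrically reduced | $\operatorname{dp}\Sigma\geq1$ |
| geometrically normal | $\operatorname{dp}\Sigma\geq2$ |
| geometrically $R_n$ | $\operatorname{cd}(\Sigma\cap\{c=i\})>i+n$ for $0\leq i\leq N$ |

*Proof.* By (b) we may work with $M_y$. A module is $S_n$ if and only if each of its localizations is CM or has depth at least $n$. With (h) and 5.1, this gives the first six rows.

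By Serre's criteria, a noetherian ring is reduced (resp. normal) if and only if its non-regular localizations have depth at least $1$ (resp. $2$). It is $R_n$ if and only if they have dimension greater than $n$. Now $\Sigma\cap Y_x$ contains the non-regular locus of $Y_x$, and equals it if $\mathscr H(x)$ is perfect. So the last three conditions imply reducedness, normality and $R_n$ respectively, and are equivalent to them over a perfect field. As the conditions are unaffected by base change, they characterize the geometric properties. ∎

**5.3. Lemma.** *The morphism $Y\to X$ is quasi-smooth at $y$ if and only if it is flat at $y$ and $Y_x$ is geometrically regular at $y$. In particular, a fiber is quasi-smooth at $y$ if and only if it is geometrically regular at $y$.*

*Proof.* Assume flatness and geometric regularity. Then
$$\dim J\otimes_B\mathscr H(y)=\beta_1(y)=b_1(y)=c(y)=\rho(y)=N-\operatorname{rk}_y\Omega_{Y/X}.$$
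By Nakayama's lemma, that many elements generate $J$ on an affinoid domain of $D$ containing $y$. This is quasi-smoothness.

Conversely, let $f_1,\dots,f_e$ be equations on an affinoid domain $V\subset\mathbf A^m_X$ as in the definition. Their relative differentials are independent at $y$, and remain so after base change. At a rational point $y'$ above $y$, the $f_j$ are thus part of a regular system of parameters of $\mathscr O_{V'_{x'},y'}$. So the fiber of $Y'$ is regular at $y'$. Moreover $\mathscr O_{V',y'}/(f_1,\dots,f_e)$ is flat over $\mathscr O_{X',x'}$, by 3.2 and (f) applied to the Koszul complex. Flatness at $y$ follows by 3.2. Geometric regularity follows because regularity descends along ground field extensions.

The last assertion holds because everything is flat over a field: in that case $\Lambda_y$ is a localization of $B$, and Lemma 3.3 applies. ∎

Now let $Y\to X$ be arbitrary. Let $\mathcal V$ be the set of affinoid domains of $Y$ that map into an affinoid domain of $X$. It is a G-covering of $Y$.

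**5.4. Lemma.** *Let $E\subset Y$ be such that $E\cap V$ is constructible in $V$ for every $V\in\mathcal V$. Then $E$ is locally constructible, and it is constructible if $\dim Y<\infty$.*

*Proof.* Every point has a finite-dimensional open neighborhood, so assume $\dim Y<\infty$. For $V'\subset V$ in $\mathcal V$, the map $\mathscr O(V)\to\mathscr O(V')$ is flat. By going-down, taking the Zariski closure of a constructible set commutes with restriction to $V'$. By (e), the Zariski closures of the sets $E\cap V$ are therefore the traces of a Zariski-closed subset $\overline E$ of $Y$.

We argue by induction on the supremum of the Krull dimensions of the sets $\overline E\cap V$, which is at most $\dim Y$. Suppose $E\neq\emptyset$. The set $E_1=\overline E\setminus E$ satisfies the hypothesis of the lemma. Its invariant is smaller, because $E\cap V$ contains a dense Zariski-open subset of $\overline E\cap V$. So $E_1$ is constructible, and so is $E=\overline E\setminus E_1$. ∎

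**5.5. Theorem.** *Let $Y\to X$ be a morphism of $k$-analytic spaces and let $\mathscr E$ be a coherent sheaf on $Y$. Let $\mathsf P$ be a property from the table of Lemma 5.2, with $\mathscr E=\mathscr O_Y$ from the third row on. Let $Y^{\mathsf P}$ be the set of points at which $\mathsf P$ holds fiberwise.*

1. *The $X$-flat locus $\operatorname{Flat}(\mathscr E/X)$ is Zariski-open.*
2. *The set $Y^{\mathsf P}$ is locally constructible, and constructible if $\dim Y<\infty$. The same holds for the set where the fiberwise codepth of $\mathscr E$ equals $n$.*
3. *The set $Y^{\mathsf P}\cap\operatorname{Flat}(\mathscr E/X)$ is Zariski-open. For geometric $R_n$, and only for it, we assume that $Y\to X$ has pure relative dimension.*
4. *The set where $Y\to X$ is quasi-smooth, and the set where it is quasi-smooth of relative dimension $d$, are Zariski-open. The set where the fibers are quasi-smooth satisfies the conclusion of (2).*

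*Proof.* By (e) and Lemma 5.4 we may assume that we are in the situation of 3.1. Assertion (1) is Theorem 3.4, and (4) follows from (2), (3) and Lemma 5.3.

The functions $c$ and $\rho$ are lower semicontinuous and take finitely many values. By Proposition 4.1, the functions $b_i$ and $p$ are constructible. Hence $W$ and $\Sigma$ are constructible. By Proposition 4.1 again, so is every function in the table. This proves (2).

On the open set $F$ we have $b_i=\beta_i$, so $b_i$ and $p$ are upper semicontinuous there. The conditions of the table that involve neither $\operatorname{dp}$ nor $\operatorname{cd}$ therefore define open subsets of $F\cap Y$. Likewise $W$, $\Sigma$ and $\{p\geq i\}$ have closed traces on $F$.

If a constructible set $Z$ has closed trace on $F$, then $\operatorname{cd}Z=\operatorname{cd}\overline{Z\cap F}$ on $F$. By Proposition 2.4, this function is lower semicontinuous on $F$. Hence so are $\operatorname{dp}W$ and $\operatorname{dp}\Sigma$, which settles $S_n$, reducedness and normality. Finally, if $Y\to X$ has pure relative dimension, then $c$ is constant on $Y$. Each set $\Sigma\cap\{c=i\}$ is then $\Sigma$ or empty, which settles $R_n$. ∎

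## 6. From the target and the fibers to the source

We now prove [Duc18, Th. 11.3.1] in its axiomatic form. The method is to pass from the analytic fibers to the fibers of the corresponding map of affine schemes.

Besides Section 1, we use the following results.

- Affinoid algebras are excellent [Duc09, Th. 2.13].
- Regularity is preserved by extending the ground field to $\mathscr H(\eta_\lambda)$, where $\eta_\lambda\in\mathbf A^{1,\rm an}_k$ is the Gauss point of radius $\lambda>0$ [Duc09, §§1 and 3].
- A local map $R\to S$ of noetherian local rings with $S$ complete factors as $R\to R'\to S$, where $R'$ is complete, $R\to R'$ is flat and local with regular closed fiber, and $R'\to S$ is surjective [AFH94, Th. 1.1].
- Let $d_k(x)$ be the transcendence degree of the graded residue field of $\mathscr H(x)$ over that of $k$. It is additive in towers, and its maximum on an affinoid space is the dimension of the space. Dimension is invariant under ground field extension, and drops on proper Zariski-closed subsets of an irreducible space [Duc07, §1].

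**6.1. The axioms.** Consider local rings essentially of finite type over an affinoid algebra or over a local ring of an affinoid space. They include all complete equicharacteristic noetherian local rings, since $K[[t_1,\dots,t_e]]$ is affinoid over the trivially valued field $K$.

Let $\mathsf P$ be a property of finite modules over these rings. We agree that zero modules satisfy it. Let $R\to S$ denote a local map and $Q$ a finite $R$-module.

- $(\mathsf F)$ Every finite module over a field satisfies $\mathsf P$.
- $(\mathsf H_{\rm reg})$ Let $S$ be $R$-flat. If $Q\otimes_RS$ satisfies $\mathsf P$, so does $Q$. The converse holds if the fibers of $R\to S$ are regular.
- $(\mathsf T_{\rm weak})$ Let $Q'\neq0$ be an $R$-flat finite $S$-module. If $Q\otimes_RQ'$ satisfies $\mathsf P$, so does $Q$. The converse holds if $Q'$ satisfies $\mathsf P$ at every point of every fiber of $\operatorname{Spec}S\to\operatorname{Spec}R$.
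- $(\mathsf T_{\rm strong})$ For this last converse it suffices that $Q'/\mathfrak m_RQ'$ satisfy $\mathsf P$ over $S/\mathfrak m_RS$.

For a property of rings, take $Q=R$ and $Q'=S$ in the axioms, and use only structure sheaves below. The first two axioms imply that a regular local ring of our class satisfies $\mathsf P$ as a module over itself.

**6.2. Lemma.** *Let $C$ be a $k$-affinoid algebra, let $f\in C$, and let $\mathscr M(C')$ be the fiber of $f$ over $\eta_\lambda$. Then $C'$ is flat over $C$, and regular at the primes lying over regular primes of $C$.*

*Proof.* Let $K=\mathscr H(\eta_\lambda)$ and let $t\in K$ be the coordinate, so that $C'=(C\widehat\otimes_kK)/(f-t)$. Take $0<\varepsilon<\lambda$. The ring
$$C''=(C\widehat\otimes_kK\{u/\varepsilon\})/(f-t-u)$$
is the algebra of an affinoid domain of $\mathscr M(C)_K$, so it has both properties.

For $0\neq g\in k[t]$ we have $\|g(t+u)-g(t)\|<|g(t)|$. Hence $t\mapsto t+u$, $u\mapsto u$ extends to an isometric $k$-automorphism of $K\{u/\varepsilon\}$. It induces a $C$-isomorphism $C'\{u/\varepsilon\}\simeq C''$. So $C''$ is faithfully flat over $C'$, and both properties descend. ∎

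**6.3. Lemma.** *Let $Z\to X$ be a morphism of integral affinoid spaces such that $\mathscr O(X)\to\mathscr O(Z)$ is injective and $\dim X>0$. If $z\in Z$ satisfies $d_k(z)=\dim Z$, then its image $x$ satisfies $d_k(x)>0$.*

*Proof.* Otherwise $\dim_zZ_x\geq d_{\mathscr H(x)}(z)=\dim Z$. Since $z$ is Zariski-dense, Proposition 2.4 shows that all nonempty fibers have dimension at least $\dim Z$.

Extend the ground field to a non-trivially valued field $k_s$, with $s$ a $k$-free polyradius, over which $Z$ becomes strictly affinoid. The space $Z$ stays integral [Duc07, Lemme 1.3]. The map on functions stays injective, as one sees on Laurent coefficients. Now $Z$ has a rigid point. The fiber through it is Zariski-closed of full dimension, so it is all of $Z$. By injectivity, the maximal ideal of a rigid point of $X$ is zero. This contradicts $\dim X>0$. ∎

**6.4. Theorem.** *Assume $(\mathsf F)$, $(\mathsf H_{\rm reg})$ and $(\mathsf T_{\rm weak})$. Let $\pi\colon Y\to X$ be a morphism of $k$-analytic spaces, and let $\mathscr E$ and $\mathscr G$ be coherent sheaves on $Y$ and $X$. Suppose that $\mathscr E$ is $X$-flat at $y\in\operatorname{Supp}\mathscr E$.*

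*If $\mathscr E\otimes\pi^*\mathscr G$ satisfies $\mathsf P$ at $y$, then $\mathscr G$ satisfies $\mathsf P$ at $\pi(y)$. The converse holds in each of the following cases:*

1. *$(\mathsf T_{\rm strong})$ holds and $\mathscr E$ satisfies $\mathsf P$ fiberwise at $y$;*
2. *$\mathscr E$ satisfies $\mathsf P$ fiberwise everywhere.*

*Proof.* We use the notation of 3.1 and put $C=B/J$. Let $\mathfrak q\subset B$ and $\mathfrak p\subset A$ be the primes below $y$. By (b), $M_{\mathfrak q}$ is flat over $A_{\mathfrak p}$, and $\mathsf P$ can be tested over $A_{\mathfrak p}$ and $C_{\mathfrak q}$. The first assertion thus follows from $(\mathsf T_{\rm weak})$. For the converse, consider the statement

$(*_y)$ the $C_{\mathfrak q}/\mathfrak pC_{\mathfrak q}$-module $M_{\mathfrak q}/\mathfrak pM_{\mathfrak q}$ satisfies $\mathsf P$.

In case (1) it suffices to prove $(*_y)$. In case (2), since $F$ is Zariski-open, it suffices to prove $(*_y)$ for all $y\in F\cap\operatorname{Supp}\mathscr E$.

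*Case (1).* The ring $R=B_{\mathfrak q}/\mathfrak pB_{\mathfrak q}$ is regular, because its faithfully flat extension $\mathscr O_{D,y}/\mathfrak p\mathscr O_{D,y}$ is regular by (b). Choose a factorization $R\to R'\to\widehat{\Lambda_y}$ as in [AFH94]. Then $R'$ is regular, and the kernel of the second map is generated by part $t_1,\dots,t_e$ of a regular system of parameters.

Let $K$ be a coefficient field of $R'$. The map $K[[t]]\to R'$ is flat, with closed fiber $\widehat{\Lambda_y}$. By Lemma 3.3 and (f), $M\otimes_BR'$ is flat over $K[[t]]$. Its closed fiber $M\otimes_B\widehat{\Lambda_y}$ satisfies $\mathsf P$ over $\widehat{\Lambda_y}/J\widehat{\Lambda_y}$, by excellence and $(\mathsf H_{\rm reg})$. By $(\mathsf T_{\rm strong})$ applied to $K[[t]]\to R'/JR'$, the module $M\otimes_BR'$ satisfies $\mathsf P$. Descending along $R/JR\to R'/JR'$ gives $(*_y)$.

*Case (2).* We prove $(*_y)$ by induction on $\dim X$, over all ground fields at once. After base change to $A/\mathfrak p$, we may assume that $A$ is a domain and $\mathfrak p=0$. We must then show that $\mathscr E$ satisfies $\mathsf P$ at $y$. If $\dim X=0$, then $Y$ is its own fiber and we are done.

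Suppose $\dim X>0$. Both $(*_y)$ and membership in $F$ depend only on $\mathfrak q$. So we may assume that $d_k(y)=\dim\mathscr M(B/\mathfrak q)$. By Lemma 6.3, the point $x=\pi(y)$ satisfies $d_k(x)>0$. The graded residue field of $\mathscr H(x)$ is generated by the reductions of the elements $f(x)$ with $f\in A$, so one of them is transcendental. This means that $f\colon X\to\mathbf A^{1,\rm an}_k$ sends $x$ to $\eta_\lambda$, with $\lambda=|f(x)|$.

Let $X'$ be the fiber of $f$ over $\eta_\lambda$ and let $Y'=Y\times_XX'$. The $\mathscr H(\eta_\lambda)$-affinoid space $X'$ has dimension less than $\dim X$, and the fibers of $Y'\to X'$ are fibers of $\pi$. By Lemma 6.2, $X'$ is regular at $x$, so $\mathscr O_{X'}$ satisfies $\mathsf P$ there. By induction and $(\mathsf T_{\rm weak})$, $\mathscr E'$ satisfies $\mathsf P$ at $y$. Since $\mathscr O(Y')$ is flat over $C$ by Lemma 6.2, so does $\mathscr E$. ∎

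**6.5. Remark.** The openness axiom $(\mathsf O)$, which is also assumed in [Duc18, Th. 11.3.1], was not needed.
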